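\documentclass[oneside,a4paper,12pt,reqno]{amsart}
\usepackage{amssymb}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\X}{\mathsf X}
\newcommand{\cH}{\mathcal H}
\newcommand{\bh}{\mathbf h}
\newcommand{\Fix}{\operatorname{Fix}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Homoclinic directions and topological rigidity]
{Summable homoclinic directions characterize topological rigidity on connected groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bhattacharya and Ward proved that the equivariant continuous maps $\X_1\to\X_2$ between mixing connected Noetherian algebraic $\Z^d$-actions are all affine exactly when $\X_2$ has finite entropy. We extend this to finitely presented targets over every countably infinite amenable group, and show that it fails for every sofic group containing a non-abelian free group. For $\Z^d$-actions we then go beyond the Noetherian case. If $\X_1$ is connected with completely positive entropy and $\X_2$ has finite mean dimension, then rigidity holds if and only if $\X_2$ has no summable homoclinic direction. Neither the entropy hypothesis nor the mean dimension hypothesis can be dropped.
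\end{abstract}
\maketitle

\section{Introduction}

Let $\Gamma$ be a countable group. An \emph{algebraic $\Gamma$-action} $\X$ is an action of $\Gamma$ by continuous automorphisms on a compact metrizable abelian group $X$, whose identity is written $e$. The terms \emph{mixing} and \emph{completely positive entropy} refer to the Haar measure $\lambda_X$.

The group $\Gamma$ acts on functions by $(\gamma h)(x)=h(\gamma^{-1}x)$. This makes the character group $M=\widehat X$ a countable left $\Z\Gamma$-module, the \emph{dual module}, and each countable module $M$ arises from a system $\X_M$. We write $M$ additively, and $\langle m,x\rangle\in\T\subset\C$ is the value of $m$ at $x$. The system is \emph{finitely presented} if $M$ is. When $\Gamma=\Z^d$ the group ring is $R_d=\Z[u_1^{\pm1},\dots,u_d^{\pm1}]$, and finitely presented means Noetherian. In that case the \emph{rank} of $M$, the supremum of the sizes of its $R_d$-independent subsets, equals the mean dimension of $\X_M$ by~\cite{LL}.

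A map $X_1\to X_2$ is \emph{affine} if it is a continuous homomorphism followed by a translation. Call the pair $(\X_1,\X_2)$ \emph{rigid} if every equivariant continuous map $X_1\to X_2$ is affine.

An additive map $w:M\to\R$ determines a one-parameter subgroup $(x_t)$ of $X$ through $\langle m,x_t\rangle=e^{2\pi itw(m)}$. For $p=1,2$ put
\[
\cH^p(\X)=\Big\{w:M\to\R\text{ additive}\ \Big|\ \sum_{\gamma\in\Gamma}|w(\gamma m)|^p<\infty\text{ for all }m\in M\Big\}.
\]
A non-zero element of $\cH^1(\X)$ is a \emph{summable homoclinic direction}. Every point of the corresponding one-parameter subgroup is a summable homoclinic point.

Rigidity for single automorphisms goes back to Adler and Palais~\cite{AP} and Walters~\cite{Wa}. Bhattacharya~\cite{B} proved it for expansive targets and arbitrary $\Gamma$. Bhattacharya and Ward~\cite{BW} showed that a pair of non-trivial mixing connected Noetherian $\Z^d$-actions is rigid if and only if the target has finite entropy, and they gave examples where this breaks down without the Noetherian condition. Later work has supplied further sufficient conditions. The closest is due to Bhattacharya, Ceccherini-Silberstein and Coornaert~\cite[Theorem~3.1]{BCC}: a pair of connected systems is rigid if $\Gamma$ satisfies the $\ell^2$-zero-divisor conjecture, $\X_1$ is mixing and $\widehat{X_2}$ is a torsion module. Weakly expansive principal actions are treated in~\cite{CCL}.

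Here we give conditions that are both necessary and sufficient. For a character $\chi$ of $X_1$, let $\Gamma_\chi$ be its stabilizer and $N_\chi$ the largest normal subgroup of $\Gamma$ inside $\Gamma_\chi$. Write $\Fix_N(X_2)$ for the subgroup fixed by $N$. An action of a finite group has finite entropy when the space is finite, and only then.

\begin{theorem}\label{amenable}
Let $\Gamma$ be a countably infinite amenable group. Let $\X_1$ be a non-trivial connected algebraic $\Gamma$-action and $\X_2$ a finitely presented one.
\begin{enumerate}
\item If $\X_1$ is mixing and faithful, then
\[
(\X_1,\X_2)\text{ is rigid}\iff\X_2\text{ has finite entropy}\iff\cH^1(\X_2)=0.
\]
\item Suppose that $[\Gamma_\chi:N_\chi]<\infty$ for every non-trivial character $\chi$ of $X_1$; this is automatic if $\X_1$ is mixing or $\Gamma$ is abelian. Then $(\X_1,\X_2)$ is rigid if and only if, for every such $\chi$, the action of $\Gamma/N_\chi$ on $\Fix_{N_\chi}(X_2)$ has finite entropy.
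\end{enumerate}
\end{theorem}

A non-trivial mixing $\Z^d$-action is faithful, so part (1) contains the theorem of~\cite{BW}. Part (2) removes both mixing hypotheses from that theorem, along with the Noetherian hypothesis on $\X_1$ and the connectedness of $\X_2$. The proof combines the method of~\cite{BW} with results of Elek~\cite{E} and of Chung and Li~\cite{CL}.

Our main result concerns targets that are not Noetherian. For these, neither entropy nor torsion decides rigidity, but the condition on $\cH^1$ still does.

\begin{theorem}\label{main}
Let $\X_1$ be a non-trivial connected algebraic $\Z^d$-action with completely positive entropy, and let $\X_2$ be any algebraic $\Z^d$-action of finite mean dimension. The following are equivalent.
\begin{enumerate}
\item The pair $(\X_1,\X_2)$ is rigid.
\item The system $\X_2$ has no summable homoclinic direction.
\end{enumerate}
\end{theorem}

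For $d=1$ the source may be any ergodic automorphism of a non-trivial connected group. The Fourier coefficients of a non-affine map, which are the tool used in~\cite{BW,BCC}, only give an element of $\cH^2(\X_2)$. To obtain a summable direction we use an $\ell^1$ estimate for periodic measures on $X_1$. The next result marks the limits of both theorems.

\begin{theorem}\label{sharp}\leavevmode
\begin{enumerate}
\item Let $\X_1$ be a connected algebraic $\Z^d$-action that does not have completely positive entropy. There is a mixing connected $\X_2$ of mean dimension $2$ such that $\cH^1(\X_2)=0$ and $(\X_1,\X_2)$ is not rigid.
\item Let $\X_1$ be any non-trivial connected algebraic $\Z$-action. There is a connected $\X_2$ such that $\cH^1(\X_2)=0$ and $(\X_1,\X_2)$ is not rigid.
\item Let $\Gamma$ contain a non-abelian free group, and let $\X_1$ be the shift on $\T^\Gamma$. There is a mixing connected finitely presented $\X_2$ such that $\cH^2(\X_2)\ne0$ and $(\X_1,\X_2)$ is rigid. If $\Gamma$ is sofic, then $\X_2$ has infinite entropy for every sofic approximation.
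\end{enumerate}
\end{theorem}

By (1), Theorem~\ref{main} holds for a given non-trivial connected source precisely when that source has completely positive entropy. By (2), some bound on the target is needed. We do not know whether (3) extends to non-amenable groups without free subgroups.

\begin{example}
Let $\Z^2$ act on $X_1=\T^{\Z}$, with the first generator acting as the shift and the second trivially. Let $\X_2$ be dual to $R_2/(f)$ with $f\neq0$, so that $\X_2$ has finite entropy. Here $N_\chi=\{0\}\times\Z$ for every non-trivial $\chi$, and its fixed subgroup in $X_2$ is dual to $R_1/(f(u_1,1))$. By Theorem~\ref{amenable}, the pair is rigid if and only if $u_2-1$ does not divide $f$.
\end{example}

\begin{example}
Let $\Sigma\subset R_d\setminus\{0\}$ be multiplicatively closed and let $\X_2$ be dual to $\Sigma^{-1}R_d$. This system is mixing and connected, with mean dimension $1$ and infinite entropy. By Lemma~\ref{wiener} below, $\cH^1(\X_2)\ne0$ if and only if some non-zero absolutely convergent Fourier series on $\T^d$ is divisible, among such series, by every $f\in\Sigma$. Such a series vanishes at the zeros of each $f\in\Sigma$. Conversely, a smooth function supported away from the closure of these zeros is divisible by each $f\in\Sigma$. So for $\X_1$ as in Theorem~\ref{main}, the pair is rigid if and only if the zeros of the elements of $\Sigma$ are dense in $\T^d$. For instance, inverting all the polynomials $u_1^k-1$ gives a rigid pair, while inverting finitely many of them does not.
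\end{example}

\section{Algebraic $\Gamma$-actions}

The group $X_M$ is connected if and only if $M$ is torsion-free as an abelian group. The system $\X_M$ is mixing if and only if each non-zero element of $M$ has finite stabilizer~\cite[Theorem~1.6]{S}.

If $M=(\Z\Gamma)^n/(\Z\Gamma)^kA$ for a matrix $A$ over $\Z\Gamma$, then $\cH^2(\X_M)=0$ says that $A$ is injective on $\ell^2(\Gamma)^n$. The following theorem is therefore due to Chung and Li~\cite[Theorem~4.11]{CL} for amenable groups and to Hayes~\cite[Theorem~1.1(i)]{H} in general.

\begin{theorem}\label{entropy}
A finitely presented algebraic action $\X$ of a sofic group has finite topological entropy if and only if $\cH^2(\X)=0$.
\end{theorem}

For finite $\Gamma$ this only says that a finitely generated abelian group is finite when it has no non-zero homomorphism to $\R$. The next lemma is Elek's argument~\cite{E}, included for completeness.

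\begin{lemma}\label{elek}
Let $\Gamma$ be amenable, possibly finite, and let $\X$ be finitely presented. Then $\cH^1(\X)=0$ if and only if $\cH^2(\X)=0$.
\end{lemma}

\begin{proof}
Clearly $\cH^1\subset\cH^2$. Let $m_1,\dots,m_n$ be the generators in a presentation with matrix $A=\sum_{\delta\in D}A_\delta\delta$, where $D=D^{-1}$ is finite and contains $1$. Identify $w$ with the function $\gamma\mapsto(w(\gamma m_j))_j$. Then $\cH^p$ is the space of $\ell^p$ solutions $w:\Gamma\to\R^n$ of
\begin{equation}\label{linear}
\sum_{\delta\in D}A_\delta w(\gamma\delta)=0\qquad(\gamma\in\Gamma).
\end{equation}
Suppose that $\cH^2\ne0$. The orthogonal projection $\Pi$ onto $\cH^2$ commutes with left translations, so the trace $\tau$ of its diagonal block at $\gamma$ is positive and independent of $\gamma$. For a finite set $E$, the contraction $v\mapsto(\Pi v)|_E$ has squared Hilbert--Schmidt norm $\tau|E|$. Hence $\dim(\cH^2|_E)\geq\tau|E|$.

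Choose a finite set $F$ with $n|FD^2\setminus F|<\tau|F|$ and take $E=FD^2$. Counting dimensions gives $w\in\cH^2$ that vanishes on $FD^2\setminus F$ but not on $F$. Any set $\gamma D$ that meets $F$ lies in $FD^2$, so $w1_F$ also solves~\eqref{linear}. It is a non-zero element of $\cH^1$.
\end{proof}

For $\Gamma=\Z^d$ we write the action as $\alpha$, so that $(u^nh)(x)=h(\alpha(-n)x)$. We need the following dichotomy. The first part is the theorem of Rudolph and Schmidt~\cite{RS}; for the second see~\cite[Theorems~13.3 and~20.8]{S}.

\begin{theorem}\label{cpe}
An algebraic $\Z^d$-action with completely positive entropy is measurably isomorphic to a Bernoulli shift. Any other algebraic $\Z^d$-action has a non-trivial algebraic factor of zero topological entropy.
\end{theorem}

Let $W$ be the Wiener algebra of complex series $a=\sum_{n\in\Z^d}a_nu^n$ with $\|a\|_1=\sum|a_n|<\infty$, regarded also as functions $z\mapsto a(z)$ on $\T^d$. It contains the smooth functions, and it acts on continuous functions on $X$ by $ah=\sum a_nu^nh$. We use two classical facts (see~\cite[\S2.6]{R}; the second follows from the first by a geometric series).
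\begin{itemize}
\item[(W1)] If $a(z)=0$ and $\eta>0$, some $\varphi\in W$ equals $1$ near $z$ and has $\|a\varphi\|_1\leq\eta$.
\item[(W2)] If $a(z)\ne0$, some $b\in W$ has $ab=1$ near $z$.
\end{itemize}

\begin{lemma}\label{wiener}
For an $R_d$-module $M$, we have $\cH^1(\X_M)\neq0$ if and only if there is a non-zero module homomorphism $\theta:M\to W$. In that case $\theta$ may be chosen so that each $\theta(m)$ has real coefficients.
\end{lemma}

\begin{proof}
Given $w$, put $\theta(m)=\sum_nw(u^{-n}m)u^n$. Given $\theta$, let $w(m)$ be the real or the imaginary part of the constant term of $\theta(m)$.
\end{proof}

\section{Consequences of van Kampen's theorem}

Let $C_e(X)$ be the $\Z\Gamma$-module of continuous functions $h:X\to\R$ with $h(e)=0$. For connected $X$, van Kampen's theorem~\cite{VK} (see also~\cite[Theorem~3.1]{BW}) states that each continuous $q:X\to\T$ with $q(e)=1$ is uniquely of the form $\chi\cdot e^{2\pi ih}$ with $\chi\in\widehat X$ and $h\in C_e(X)$. The reduction that follows is essentially the one in~\cite{B,BW}. From now on $M_2=\widehat{X_2}$.

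\begin{proposition}\label{reduction}
Let $\X_1$ be connected. The pair $(\X_1,\X_2)$ is rigid if and only if every module homomorphism $S:M_2\to C_e(X_1)$ is zero.
\end{proposition}

\begin{proof}
If $f$ is continuous and equivariant, so is $f_0=f\cdot f(e)^{-1}$. Write
\[
\langle m,f_0(x)\rangle=\chi_m(x)\,e^{2\pi iS(m)(x)}
\]
by van Kampen's theorem. Uniqueness shows that $S$ is a module homomorphism. It also shows that $S=0$ exactly when every $\langle m,f_0(\cdot)\rangle$ is a character, that is, when $f$ is affine. Every module homomorphism $S$ occurs, since $\langle m,f(x)\rangle=e^{2\pi iS(m)(x)}$ defines an equivariant continuous map $f$.
\end{proof}

The next lemma adapts the usual way of building equivariant maps from summable homoclinic points, as in~\cite{LS}. The group $\Gamma$ is arbitrary and may be finite.

\begin{lemma}\label{build}
Let $\X_1$ be non-trivial, connected and faithful. If $\cH^1(\X_2)\ne0$, then $(\X_1,\X_2)$ is not rigid.
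\end{lemma}

\begin{proof}
Take $w\in\cH^1(\X_2)$ and $m_0$ with $w(m_0)\neq0$. For each $q\in C_e(X_1)$ the formula
\[
S(m)(x)=\sum_{\gamma\in\Gamma}w(\gamma m)\,q(\gamma x)
\]
defines a module homomorphism $M_2\to C_e(X_1)$. Proper closed subgroups of $X_1$ are null sets, so some $y\ne e$ has trivial stabilizer. The finite signed measure $\sum_\gamma w(\gamma m_0)\delta_{\gamma y}$ is non-zero and gives no mass to $e$. Hence $S(m_0)(y)\ne0$ for a suitable $q$.
\end{proof}

\begin{lemma}\label{fourier}
Let $\X_1$ be connected, and suppose that $(\X_1,\X_2)$ is not rigid. Then there are a non-trivial $\chi\in\widehat{X_1}$ and a non-zero additive $w:M_2\to\R$ such that, for each $m$, the function $\gamma\mapsto w(\gamma m)$ factors through $\Gamma_\chi\backslash\Gamma$ and is square-summable there.
\end{lemma}

\begin{proof}
Take $S\neq0$ from Proposition~\ref{reduction}. Some $S(m)$ is non-constant, so $v(m)=\int S(m)\overline\chi\,d\lambda_{X_1}$ is not identically zero for some non-trivial $\chi$. Now $v(\gamma m)$ is the Fourier coefficient of $S(m)$ at $\gamma^{-1}\chi$. By Bessel's inequality, the real or the imaginary part of $v$ will serve as $w$.
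\end{proof}

In particular, for every $\Gamma$, a pair with mixing connected source is rigid whenever $\cH^2(\X_2)=0$. By Theorem~\ref{entropy}, finite entropy thus implies rigidity for such sources and finitely presented targets over any sofic group.

\section{Periodic measures}

In this section $\X$ is an algebraic $\Z^d$-action with completely positive entropy. Cubes are subsets of $\Z^d$, and $\mu(f)$ means $\int f\,d\mu$. A Borel probability measure on $X$ is \emph{$N$-periodic} if it is invariant under $\alpha(N\Z^d)$.

We first show that arbitrary orbit segments can be glued together on average. The starting point is the almost block independence of Bernoulli processes (see~\cite{RS}). The group structure turns this statement about typical segments into one about all segments.

\begin{lemma}\label{glue}
Given $h_1,\dots,h_s\in C_e(X)$ and $\varepsilon>0$, there is an integer $r\ge0$ with the following property. Let $N\geq1$, and let $B_1,\dots,B_t\subset\Z^d$ be finite sets such that the sets $B_i+[-r,r]^d+Nl$, for $1\le i\le t$ and $l\in\Z^d$, are pairwise disjoint. Then for any $x_1,\dots,x_t\in X$ there is an $N$-periodic measure $\mu$ with
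\[
|\mu(u^nh_j)-(u^nh_j)(x_i)|\le\varepsilon\qquad\text{for all }i,j\text{ and }n\in B_i.
\]
\end{lemma}

\begin{proof}
By Theorem~\ref{cpe} there are a product measure $\mathbb P$ on a space $\Omega^{\Z^d}$ and a measurable map $\Phi$ carrying $\mathbb P$ to $\lambda_X$, with $\alpha(-n)\Phi(\omega)=\Phi((\omega_{k+n})_k)$ almost surely. Fix a translation-invariant metric $\rho$ on $X$. Choose $\delta>0$ so that each $h_j$ varies by at most $\varepsilon/2$ between points at distance at most $\delta$. Choose $\eta>0$ with $4\eta\max_j\|h_j\|_\infty\le\varepsilon/2$.

The map $\Phi$ is a limit in probability of maps that depend on finitely many coordinates. So there is $r$ such that
\[
\operatorname{Prob}\big(\rho(\Phi(\omega),\Phi(\omega'))>\delta/2\big)\le\eta
\]
whenever the random elements $\omega,\omega'$ both have law $\mathbb P$ and agree on $[-r,r]^d$.

Let $(B_\iota,x_\iota)$ run through the pairs $(B_i+Nl,\alpha(Nl)x_i)$. Take $\omega$ with law $\mathbb P$. Form $\omega^\iota$ by keeping the coordinates of $\omega$ in $B_\iota+[-r,r]^d$ and resampling the others, independently for different $\iota$. Put $y=\Phi(\omega)$ and $y_\iota=\Phi(\omega^\iota)$. By disjointness the $y_\iota$ are independent, each with law $\lambda_X$, and
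\[
\operatorname{Prob}\big(\rho(\alpha(-n)y,\alpha(-n)y_\iota)>\delta/2\big)\le\eta\qquad(n\in B_\iota).
\]
The family $(x_\iota y_\iota)_\iota$ has the same law as $(y_\iota)_\iota$. After enlarging the probability space, we may therefore choose $y'$ so that $(y',(x_\iota y_\iota)_\iota)$ has the same law as $(y,(y_\iota)_\iota)$. Put $x=y'y^{-1}$. For each $\iota$ and each $n\in B_\iota$, the points $\alpha(-n)x$ and $\alpha(-n)x_\iota$ are within distance $\delta$ with probability at least $1-2\eta$. Thus the law $\nu$ of $x$ satisfies
\[
|\nu(u^{n+Nl}h_j)-(u^nh_j)(x_i)|\le\varepsilon\qquad(n\in B_i,\ l\in\Z^d).
\]
Let $\mu$ be a weak$^*$ limit point of the averages of $f\mapsto\nu(u^{Nl}f)$ over growing cubes of $l$.
\end{proof}

For $z\in\T^d$, a \emph{$z$-eigenmeasure} is a complex Borel measure $\mu$ with $\mu(u^nf)=z^n\mu(f)$ for all $n$ and all continuous $f$. A tuple $\bh=(h_1,\dots,h_s)$ in $C_e(X)$ is \emph{independent at $z$} if the vectors $(\mu(h_1),\dots,\mu(h_s))$, with $\mu$ a $z$-eigenmeasure, fill $\C^s$.

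Let $T_N=\{z\in\T^d\mid z_1^N=\dots=z_d^N=1\}$. An $N$-periodic measure is a sum of eigenmeasures,
\[
\mu=\sum_{z\in T_N}\mu_z,\qquad\mu_z(f)=N^{-d}\sum_{n\in[0,N)^d}z^{-n}\mu(u^nf).
\]
For $b\in\C^s$ write $|b|=\sum|b_j|$ and $b\cdot\bh=\sum b_jh_j$. For an $N\Z^d$-periodic function $a:\Z^d\to\C^s$ put
\[
\|a\|_1=\sum_n|a(n)|,\qquad\widehat a(z)=\sum_na(n)z^n,\qquad a*\bh=\sum_nu^n\big(a(n)\cdot\bh\big),
\]
where $z\in T_N$ and the sums are over $[0,N)^d$. For $N$-periodic $\mu$ we then have
\begin{equation}\label{expand}
\mu(a*\bh)=\sum_{z\in T_N}\mu_z\big(\widehat a(z)\cdot\bh\big).
\end{equation}

The main estimate turns independence at one point into an $\ell^1$ bound on a neighbourhood of that point.

\begin{proposition}\label{estimate}
Suppose that $\bh$ is independent at $z_0$. There are an open set $U\ni z_0$, an integer $P\geq1$ and $c>0$ such that
\[
\sup\big\{|\mu(a*\bh)|:\mu\text{ is $N$-periodic}\big\}\ \ge\ c\|a\|_1
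\]
whenever $P$ divides $N$, the function $a$ is $N\Z^d$-periodic, and $\widehat a$ vanishes on $T_N\setminus U$.
\end{proposition}

\begin{proof}
Choose $z_0$-eigenmeasures $\nu_1,\dots,\nu_s$ with $\nu_i(h_j)=\delta_{ij}$. Put $\kappa=(\sum_i\|\nu_i\|)^{-1}$ and $\beta=\max_j\|h_j\|_\infty$. Integrating against each $\nu_i$ shows that
\begin{equation}\label{block}
\Big\|\sum_{k\in Q}z_0^{-k}u^k(b\cdot\bh)\Big\|_\infty\ge\kappa|Q|\,|b|
\end{equation}
for all $b\in\C^s$ and all finite $Q\subset\Z^d$.

Let $r$ be given by Lemma~\ref{glue} for $\varepsilon=\kappa/64$. Choose $L$ so large that, with $P=L+2r$ and $\sigma=(L/P)^d$, we have $\sigma\ge1/2$ and $\beta(1-\sigma)\le\kappa/64$. Put $Q=[0,L)^d$. By (W1), for each $k\in Q$ there is $\varphi_k\in W$, equal to $1$ near $z_0$, with $\|(u^{-k}-z_0^{-k})\varphi_k\|_1\le\kappa/(2\beta)$. Let $U$ be an open neighbourhood of $z_0$ on which all the $\varphi_k$ equal $1$.

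Now take $N$ and $a$ as in the statement. Convolution with $\varphi_k$ fixes $a$, so
\begin{equation}\label{slow}
\sum_{m\in[0,N)^d}|a(m+k)-z_0^{-k}a(m)|\le\frac{\kappa}{2\beta}\|a\|_1\qquad(k\in Q).
\end{equation}
For $m\in[0,N)^d$ let $f_m=\sum_{k\in Q}u^{m+k}(a(m+k)\cdot\bh)$. By~\eqref{block},
\[
\|f_m\|_\infty\ge\kappa L^d|a(m)|-\beta\sum_{k\in Q}|a(m+k)-z_0^{-k}a(m)|.
\]
Summing over $m$ and using~\eqref{slow} gives
\begin{equation}\label{total}
\sum_m\|f_m\|_\infty\ge\tfrac12\kappa L^d\|a\|_1.
\end{equation}

Fix $t\in[0,P)^d$ and let $I_t=\{m\in[0,N)^d\mid m\equiv t\bmod P\}$. Any finite family of complex numbers has a subfamily whose sum has modulus at least a quarter of the sum of all the moduli. Also $f_m(e)=0$. So, taking each $x_m$ to be either $e$ or a point where $|f_m|$ is largest, we can arrange that
\[
\Big|\sum_{m\in I_t}f_m(x_m)\Big|\ge\frac14\sum_{m\in I_t}\|f_m\|_\infty.
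\]
Lemma~\ref{glue} applies to the sets $m+Q$ and the points $x_m$, for $m\in I_t$. Let $E_t$ be the sum of $|a(n)|$ over those $n\in[0,N)^d$ that lie outside $t+Q+P\Z^d$. Since $\mu(u^nh_j)$ depends only on $n$ modulo $N$, the measure $\mu$ given by the lemma satisfies
\[
|\mu(a*\bh)|\ge\frac14\sum_{m\in I_t}\|f_m\|_\infty-\varepsilon\|a\|_1-\beta E_t.
\]
The mean of $E_t$ over $t$ is $(1-\sigma)\|a\|_1$. By~\eqref{total}, the mean of the right-hand side is at least
\[
\big(\tfrac18\sigma\kappa-\varepsilon-\beta(1-\sigma)\big)\|a\|_1\ge\tfrac1{32}\kappa\|a\|_1.
\]
This proves the proposition with $c=\kappa/32$.
\end{proof}

\section{Rigidity of equivariant maps}

\begin{proof}[Proof of Theorem~\ref{amenable}]
(1) By Theorem~\ref{entropy} and Lemma~\ref{elek}, finite entropy is equivalent to each of $\cH^2(\X_2)=0$ and $\cH^1(\X_2)=0$. The first of these implies rigidity by Lemma~\ref{fourier}, because the stabilizers $\Gamma_\chi$ are finite. Rigidity implies the second by Lemma~\ref{build}.

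(2) For a normal subgroup $N$, let $\X_2^N$ be the action of $\Gamma/N$ on $\Fix_N(X_2)$. Its dual module is the quotient of $M_2$ by the elements $\gamma m-m$ with $\gamma\in N$, and this is finitely presented over $\Z[\Gamma/N]$.

If the pair is not rigid, take $\chi$ and $w$ from Lemma~\ref{fourier}. Then $w$ factors through the dual module of $\X_2^{N_\chi}$. As $[\Gamma_\chi:N_\chi]$ is finite, $w$ is a non-zero element of $\cH^2(\X_2^{N_\chi})$. So this system has infinite entropy.

Conversely, suppose that $\X_2^{N_\chi}$ has infinite entropy for some non-trivial $\chi$. Then $\cH^1(\X_2^{N_\chi})\ne0$. The submodule generated by $\chi$ is dual to a non-trivial connected quotient $Y$ of $X_1$ on which $\Gamma/N_\chi$ acts faithfully. Lemma~\ref{build} gives a non-affine equivariant continuous map $Y\to\Fix_{N_\chi}(X_2)$. Its composition with the quotient map $X_1\to Y$ is not affine either.
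\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The system $\X_1$ is mixing, hence faithful, so (1) implies (2) by Lemma~\ref{build}. Suppose now that (1) fails, and let $S:M_2\to C_e(X_1)$ be a non-zero module homomorphism. We construct a non-zero module homomorphism $M_2\to W$, which suffices by Lemma~\ref{wiener}.

Take $h\in S(M_2)$ and $y\in X_1$ with $h(y)\ne0$. Lemma~\ref{glue}, with $\varepsilon<|h(y)|$, $B_1=\{0\}$ and $N=2r+1$, gives an $N$-periodic $\mu$ with $\mu(h)\ne0$. Then $\mu_z(h)\neq0$ for some $z$, so the one-element tuple $(h)$ is independent at $z$.

Next let $\bh=(S(m_1),\dots,S(m_s))$ be any tuple that is independent at some point $z_0$, and take $U$, $P$ and $c$ from Proposition~\ref{estimate}. We claim that $\bh$ is independent at every torsion point $z\in U$. Choose a multiple $N$ of $P$ with $z\in T_N$, and for $b\in\C^s\setminus\{0\}$ put $a(n)=N^{-d}z^{-n}b$. The proposition and~\eqref{expand} give an $N$-periodic $\mu$ with $\mu_z(b\cdot\bh)\ne0$. As $b$ is arbitrary, the claim follows.

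If $\sum p_jm_j=0$ with $p_j\in R_d$, then $\sum p_j(z)\mu(S(m_j))=0$ for every $z$-eigenmeasure $\mu$. By the claim, each $p_j$ vanishes at the torsion points of $U$, so $p_j=0$. Hence $s$ is at most the rank of $M_2$, which is finite. We may therefore fix $\bh$ and $z_0$ with $s\geq1$ as large as possible, together with the corresponding $U$, $P$ and $c$.

Let $m\in M_2$ and let $z\in U$ be a torsion point. The tuple $\bh$ is independent at $z$, and by maximality $(\bh,S(m))$ is not. So there is a unique $b(m,z)\in\C^s$ such that
\begin{equation}\label{coefficients}
\mu(S(m))=\mu\big(b(m,z)\cdot\bh\big)\qquad\text{for every $z$-eigenmeasure }\mu.
\end{equation}
By uniqueness, $b(m,z)$ is additive in $m$, and
\[
b(u^km,z)=z^kb(m,z),\qquad b(m_1,z)=(1,0,\dots,0).
\]

Fix a non-zero $\psi\in W$ supported in $U$. For each multiple $N$ of $P$, let $a^{N,m}:\Z^d\to\C^s$ be the $N\Z^d$-periodic function whose transform is $\psi(z)b(m,z)$ on $T_N\cap U$ and $0$ on $T_N\setminus U$. By~\eqref{expand} and~\eqref{coefficients}, every $N$-periodic $\mu$ satisfies
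\[
\mu(a^{N,m}*\bh)=\sum_{z\in T_N}\psi(z)\mu_z(S(m))=\mu(\psi S(m)).
\]
Proposition~\ref{estimate} now gives a bound that does not depend on $N$:
\begin{equation}\label{bound}
\|a^{N,m}\|_1\le c^{-1}\|\psi\|_1\|S(m)\|_\infty.
\end{equation}

Since $M_2$ is countable, there is a sequence of such $N\to\infty$ along which the first coordinate $a_1^{N,m}(n)$ converges for all $m\in M_2$ and $n\in\Z^d$. Call the limit $\theta(m)_n$. Any finite subset of $\Z^d$ injects into $\Z^d/N\Z^d$ for large $N$, so~\eqref{bound} shows that $\theta(m)=\sum_n\theta(m)_nu^n$ lies in $W$. The map $\theta$ is additive, and it is $R_d$-linear because $a^{N,u^km}(n)=a^{N,m}(n-k)$. Finally,
\[
a_1^{N,m_1}(n)=\sum_{l\in\Z^d}\psi_{n+Nl}\longrightarrow\psi_n,
\]
so $\theta(m_1)=\psi\ne0$.
\end{proof}

\section{The limits of the criteria}

We prove the three parts of Theorem~\ref{sharp} in turn. The first uses the link between zero entropy and the absence of $\ell^1$ lower bounds, which goes back to Glasner and Weiss~\cite{GW}. For $q\in W$ write $\|q\|_\infty=\sup_{z\in\T^d}|q(z)|$.

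\begin{lemma}\label{random}
Let $h$ be a continuous function on a $\Z^d$-system of zero topological entropy. For any non-zero $\varphi\in W$ and any $C>0$ there is $q\in R_d$ with $\|\varphi q\|_1>C(\|q\|_\infty+\|qh\|_\infty)$.
\end{lemma}

\begin{proof}
Let $Q=[0,L)^d$ and $q=\sum_{n\in Q}\pm u^n$, with independent uniform signs. Fix $k$ such that the coefficient $\varphi_k$ is non-zero. Conditioning on one sign shows that each coefficient of $\varphi q$ indexed by $Q+k$ has expected modulus at least $|\varphi_k|$. So $\mathbb E\|\varphi q\|_1\ge|\varphi_k||Q|$.

The vectors $(z^n)_{n\in Q}$, for $z\in\T^d$, and the vectors $((u^nh)(x))_{n\in Q}$, for $x$ in the system, are uniformly bounded. For each $\delta>0$ they have a $\delta$-net of cardinality $e^{o(|Q|)}$ in the supremum norm as $L\to\infty$. Hoeffding's inequality and a union bound give $\mathbb E(\|q\|_\infty+\|qh\|_\infty)\le2\delta|Q|+o(|Q|)$. For small $\delta$ and large $L$, some choice of signs has the required property.
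\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}(1)]
By Theorem~\ref{cpe}, some non-zero $h\in C_e(X_1)$ comes from a factor of zero topological entropy. Put $f_k=u_1^k-1$ and $F_k=f_1\cdots f_{k-1}$, so that $\|F_k\|_1\le2^{k-1}$. Choose non-zero $\varphi^{(1)},\varphi^{(2)},\ldots\in W$ so that every non-empty open subset of $\T^d$ contains the support of a function that occurs infinitely often in this sequence.

We choose inductively $q_k\in\Q R_d$ and non-empty finite sets $D_k\subset\Z^d$ such that, with $g_k=\sum_{i\le k}F_iq_i$,
\begin{enumerate}
\item[(i)] $\|q_k\|_\infty+\|q_kh\|_\infty$ is at most $4^{-k}$, and at most $4^{-k}(|D_j|\,\|\varphi^{(j)}\|_1)^{-1}$ for each $j<k$;
\item[(ii)] $\sum_{n\in D_k}|(\varphi^{(k)}g_k)_n|\ge k$.
\end{enumerate}
This is possible: apply Lemma~\ref{random} to the non-zero function $\varphi^{(k)}F_k$ and rescale, to get $q_k$ satisfying (i) with $\|\varphi^{(k)}F_kq_k\|_1>k+\|\varphi^{(k)}g_{k-1}\|_1$.

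By (i), $g_k$ converges uniformly to a continuous function $g$ on $\T^d$, and $\|\varphi^{(j)}(g-g_j)\|_\infty\le1/|D_j|$. By (ii), the moduli of the Fourier coefficients of $\varphi^{(j)}g$ on $D_j$ sum to at least $j-1$. Hence each non-empty open set supports some $\varphi\in W$ with $\varphi g\notin W$.

Let $K$ be the field of fractions of $R_d$. Let $M_2$ be the $\Q R_d$-submodule of $K^2$ generated by
\[
m_0=(1,0),\qquad m_1=(0,1),\qquad m_{k+1}=(m_k-q_km_0)/f_k\quad(k\ge1).
\]
It is a torsion-free $R_d$-module of rank $2$, so its dual $\X_2$ is mixing and connected, with mean dimension $2$. By (i) the series $h_k=\sum_{i\ge k}f_k\cdots f_{i-1}q_ih$ converge in $C_e(X_1)$, and $h_k=q_kh+f_kh_{k+1}$. Since $M_2$ is the increasing union of the free $\Q R_d$-modules with bases $\{m_0,m_k\}$, the assignments $m_0\mapsto h$ and $m_k\mapsto h_k$ define a non-zero module homomorphism. So the pair is not rigid.

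Now let $\theta:M_2\to W$ be a module homomorphism. We have $m_1=g_km_0+F_{k+1}m_{k+1}$, and $g=g_k$ at the zeros of $f_k$. Thus $\theta(m_1)=g\,\theta(m_0)$ on a dense subset of $\T^d$, and hence everywhere. If $\theta(m_0)\ne0$, then by (W2) $g$ agrees with an element of $W$ on some non-empty open set, which is impossible. So $\theta(m_0)=\theta(m_1)=0$. Then $F_{k+1}\theta(m_{k+1})=0$ for all $k$, and $\theta=0$. By Lemma~\ref{wiener}, $\cH^1(\X_2)=0$.
\end{proof}

For the second part, let $d=1$ and $V=C_e(X_1)$. We use products of independent sets, a standard source of non-interpolation sets for $W$ since the work of Varopoulos~\cite{V}.

\begin{lemma}\label{hadamard}
Let $h\in V$, let $I$ be an open arc in the upper half of $\T$, and let $C,\varepsilon>0$. There are a finite set $Z\subset I$, a polynomial $f\in\Z[u]$ with zero set $Z\cup\overline Z$, a polynomial $p\in\Q[u]$ and a function $g\in ph+fV$ such that $\|g\|_\infty\le\varepsilon$, and such that every $a\in W$ with $a=p$ on $Z$ has $\|a\|_1\ge C$.
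\end{lemma}

\begin{proof}
The group $\T\cap\Q(i)$ is dense in $\T$ and has infinite rank, and it is generated by its points in any open arc. So for any $n$ we can choose multiplicatively independent $y_1,\dots,y_n,y_1',\dots,y_n'$ in this group with $Z=\{y_jy'_k\}\subset I$. Take $n$ to be a power of $2$, and let $(H_{jk})$ be an $n\times n$ Hadamard matrix. Choose $f\in\Z[u]$ with simple zeros, exactly at the points of $Z\cup\overline Z$. By interpolation choose $p_0\in\Q[u]$ with $p_0(y_jy_k')=H_{jk}$.

The matrix has operator norm $\sqrt n$. So if $a\in W$ equals $p_0$ on $Z$, then
\[
n^2=\sum_{j,k}H_{jk}\,a(y_jy_k')=\sum_{l\in\Z}a_l\sum_{j,k}H_{jk}\,y_j^l(y_k')^l\le n^{3/2}\|a\|_1.
\]
It remains to show that $p_0h$ lies within distance $8\|h\|_\infty$ of $fV$. We can then take $p=\delta p_0$, choosing first a small rational $\delta>0$ and then a large $n$.

Let $\ell$ be a functional on $V$ of norm at most $1$ that annihilates $fV$. Then $\mu(q)=\ell(q-q(e))$ defines a measure of norm at most $2$ that annihilates $fC(X_1)$. Since the zeros of $f$ are simple, $\mu=\sum_{z\in Z\cup\overline Z}\mu_z$ with $\mu_z$ a $z$-eigenmeasure. Write $\mu_z=\xi_z\nu$ for a finite positive measure $\nu$. For any scalars $c_z$ and any $l\in\Z$, the measures $\sum c_z\mu_z$ and $\sum z^lc_z\mu_z$ are translates of each other, so they have the same norm. Averaging over $l$ and using Kronecker's equidistribution theorem gives
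\[
\Big\|\sum_zc_z\mu_z\Big\|=\int\Big\|\sum_zc_z\xi_z(x)\zeta_z\Big\|_{L^1(\T^{2n})}d\nu(x).
\]
Here $\zeta_z$ is the character $(s,t)\mapsto s_jt_k$ of $\T^n\times\T^n$ when $z=y_jy_k'$, and $\zeta_{\overline z}=\overline{\zeta_z}$.

For any linear combination $G$ of the $\zeta_z$, Khintchine's inequality in $s$ and in $t$ gives $\|G\|_4\le2\|G\|_2$. H\"older's inequality then gives $\|G\|_2\le4\|G\|_1$. The $\zeta_z$ are orthonormal and $|p_0(z)|=1$ on $Z\cup\overline Z$, so $\|\sum p_0(z)\mu_z\|\le4\|\mu\|\le8$. Thus $|\ell(p_0h)|\le8\|h\|_\infty$, and the Hahn--Banach theorem gives the bound on the distance.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}(2)]
Fix $h\in V$ and a point $z_0$ in the open upper half of $\T$. In that half, choose disjoint closed arcs $J_k$ converging to $z_0$, and open arcs $I_k$ with closure in the interior of $J_k$. Let $\varphi_k$ be a smooth function with real Fourier coefficients that equals $1$ on $I_k$ and is supported in $J_k$ and its complex conjugate.

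Apply Lemma~\ref{hadamard} successively to the arcs $I_k$, with $C=k$, to obtain $Z_k$, $f_k$, $p_k$ and $g_k$. The functions $\varphi_k/f_j$ for $j\ne k$, and $(\varphi_k-1)/f_k$, are smooth and have real Fourier coefficients. At step $k$ take $\varepsilon$ so small that
\[
\|\varphi_k\|_1\|g_k\|_\infty\le2^{-k},\qquad\|\varphi_k/f_j\|_1\|g_k\|_\infty\le2^{-k}\quad(j<k).
\]
Then $h'=\sum_k\varphi_kg_k$ lies in $V$, and for every $k$
\[
h'-p_kh=(g_k-p_kh)+(\varphi_k-1)g_k+\sum_{j\ne k}\varphi_jg_j=f_kh_k''
\]
for some $h_k''\in V$.

Suppose that $\theta$ is a module homomorphism to $W$, defined on a $\Q R_1$-submodule containing $h$, $h'$ and all the $h_k''$. Then $\theta(h')=p_k\theta(h)$ on $Z_k$. If $\theta(h)(z_0)\ne0$, then by (W2) a single $a\in W$ equals $p_k$ on $Z_k$ for all large $k$. This forces $\|a\|_1\ge k$ for all large $k$, which is absurd. Hence $\theta(h)(z_0)=0$.

Fix a countable dense set of points $z_0$ in the upper half of $\T$. Start with a non-zero element of $V$ and adjoin the functions $h'$ and $h_k''$ repeatedly. This produces a non-zero countable $\Q R_1$-submodule $M_2\subset V$ that contains these functions for every $h\in M_2$ and every $z_0$ in the dense set. For any module homomorphism $\theta:M_2\to W$ with real coefficients, each $\theta(h)$ vanishes on the upper half of $\T$, and so on all of $\T$. Thus the dual $\X_2$ is connected and has $\cH^1(\X_2)=0$. The inclusion $M_2\subset V$ shows that the pair is not rigid.
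\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}(3)]
Let $a,b\in\Gamma$ freely generate a subgroup $F$, and put
\[
M_2=(\Z\Gamma)^2/\Z\Gamma\,(a-1,b-1).
\]
This module is non-zero, as one sees by applying the augmentation map. Since $F$ is not amenable, the operator $v\mapsto(v(a-1),v(b-1))$ from $\ell^2(\Gamma)$ to $\ell^2(\Gamma)^2$ is bounded below. Its range $J$ is therefore closed. If $v\in\ell^2(\Gamma)$ and $v(a-1)\in\Z\Gamma$, then along the cosets of $\langle a\rangle$ the increments of $v$ are integers, and only finitely many are non-zero. Since $v$ tends to $0$, this gives $v\in\Z\Gamma$.

It follows that $M_2$ embeds equivariantly in $\ell^2(\Gamma)^2/J\cong J^\perp\subset\ell^2(\Gamma)^2$. So $M_2$ is torsion-free as an abelian group, its non-zero elements have finite stabilizers, and some coordinate functional gives a non-zero element of $\cH^2(\X_2)$. Thus $\X_2$ is connected and mixing, and the statement about entropy follows from Theorem~\ref{entropy}.

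For rigidity we must show that if $h_1,h_2\in C_e(X_1)$ satisfy
\begin{equation}\label{flow}
(a-1)h_1+(b-1)h_2=0,
\end{equation}
then $h_1=h_2=0$. By symmetry it is enough to treat $h_1$. As an $F$-system, $X_1$ is the shift on $Y^F$ with $Y=\T^{F\backslash\Gamma}$. Fix $x\in Y^F$ and $r\ge1$. Let $B$ be the ball of radius $r$ about $1$ in $F$, and let $\Omega$ be the disjoint union of $B$ and new points $p_{-r},\dots,p_r$.

Define a right action of $F$ on $\Omega$ as follows. Keep right multiplication by $a$ and by $b$ wherever it stays inside $B$. Close each maximal $b$-segment of $B$ into a cycle, and let $b$ fix every $p_i$. Close each maximal $a$-segment into a cycle, except for the segment through $1$, which becomes part of the cycle
\[
a^{-r}\to\dots\to1\to\dots\to a^r\to p_{-r}\to\dots\to p_r\to a^{-r}.
\]
Let $c:\Omega\to Y$ equal $x$ on $B$ and $e$ at every $p_i$. Define $x_\omega\in Y^F$ by $x_\omega(\gamma)=c(\omega\gamma)$, so that $\gamma^{-1}x_\omega=x_{\omega\gamma}$. Then~\eqref{flow} reads
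\[
h_1(x_{\omega a})-h_1(x_\omega)+h_2(x_{\omega b})-h_2(x_\omega)=0\qquad(\omega\in\Omega).
\]

Let $\Omega'$ consist of $p_{-r},\dots,p_{-1}$ together with the reduced words in $B$ that do not begin with $a^{-1}$. Then $\Omega'b=\Omega'$ and $\Omega'a=(\Omega'\setminus\{1\})\cup\{p_0\}$. Summing the last equation over $\Omega'$ gives $h_1(x_1)=h_1(x_{p_0})$. On $B$ the point $x_1$ agrees with $x$, and $x_{p_0}$ agrees with $e$. Letting $r\to\infty$ gives $h_1(x)=h_1(e)=0$.
\end{proof}

\end{document}
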